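\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\om}{\omega}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}

\title[Transverse Markov traces on cubic quotients]{Transverse Markov traces on cubic quotients of the braid group algebras}
\author{Claude}
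\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poulain d'Andecy, Thiel and Wagner showed that transverse Markov traces on the Birman--Murakami--Wenzl algebras depend only on the topological type and the self-linking number. We prove this for every tower of quotients of the generic cubic Hecke algebras which has at least one further relation on at most four strands. If the algebra on three strands has dimension at most $20$, genericity can be replaced by five explicit inequalities. For the full cubic Hecke algebras, we confine the possible effective traces to two explicit values of the inclusion parameter.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Jones's construction of the HOMFLY--PT polynomial \cite{Jo} turns a family of traces on quotients of the group algebras of the braid groups $B_n$ into a link invariant. The traces must be compatible with positive and negative stabilization. A family which is only required to be compatible with positive stabilization is a \emph{transverse Markov trace}. By \cite{Be,OS,Wr}, it gives an invariant of transverse links in the standard contact three-sphere. The trace is \emph{effective} if it separates two transverse links with the same topological type and the same self-linking number. For a braid on $n$ strands, this number is the writhe minus $n$.

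The quadratic Hecke algebras carry no effective trace, so cubic quotients are the next case to consider. Orevkov \cite{Or} gave an algorithmic description of the universal transverse trace for a class of cubic quotients containing those of Bellingeri and Funar \cite{BF}. Poulain d'Andecy, Thiel and Wagner \cite{PTW} classified the transverse Markov traces on the Birman--Murakami--Wenzl (BMW) algebras. These are combinations of Hecke traces and of the Kauffman trace, so none is effective. Their proof rests on an inductive basis, and they name the lack of such a basis as the obstacle to treating the Links--Gould algebras of \cite{MW1}.

We show that no basis is needed, and that one relation besides the cubic one is enough. Let $K$ be an algebraically closed field of characteristic $0$, let $a,b,c\in K^\times$, and let
\[H_n=KB_n/\big((\s_1-a)(\s_1-b)(\s_1-c)\big)\]
be the cubic Hecke algebra. We have $\dim H_3=24$ and $\dim H_4=648$. A \emph{cubic tower} is a family of quotients $A_n$ of $H_n$ such that the maps $H_n\to H_{n+1}$ induce maps $A_n\to A_{n+1}$. The algebras $A_n$ may be infinite-dimensional. We call the roots \emph{admissible} if, for each of their six orderings,
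\[a^{12}\neq b^{12},\qquad a^{12}\neq b^6c^6,\qquad a^6\neq b^4c^2,\qquad a^5\neq b^3c^2,\qquad a^4\neq b^3c .\]
We call them \emph{generic} if $a/c$ and $b/c$ are algebraically independent over $\Q$.

\begin{thm*}
Let $(A_n)_{n\geq1}$ be a cubic tower satisfying one of the following conditions:
\begin{itemize}
\item[(i)] the roots are admissible and $\dim A_3\leq 20$;
\item[(ii)] the roots are generic and $\dim A_4<648$.
\end{itemize}
Then no transverse Markov trace on $(A_n)_{n\geq1}$ is effective. Moreover, a transverse Markov trace which vanishes on all $k$-fold negative stabilizations, for some $k$, is a sum of traces coming from quadratic Hecke algebras.
\end{thm*}

The BMW algebras have $\dim A_3=15$. The Links--Gould algebras and Marin's maximal cubic quotient \cite{Ma2} have $\dim A_3=20$. Condition (ii) covers the quotient of the generic tower by any nonzero element of $H_4$, and in particular the algebras of \cite{Or} with generic roots.

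One would like to remove the hypothesis on the dimension altogether. We do not achieve this, but we locate the remaining difficulty. Normalize so that $abc=1$ and so that traces are invariant under positive stabilization. Put $u=a+b+c$ and $v=ab+bc+ca$.

\begin{thm*}
Assume that the roots are admissible. Let $(\tau_n)_{n\geq1}$ be a transverse Markov trace on the full tower $(H_n)_{n\geq1}$, such that $\tau_{n+1}=d\,\tau_n$ on $H_n$ for some $d\in K$ and all $n$. If this trace is effective, then $ud=1$ or $(uv-1)d=v$.
\end{thm*}

Corollary \ref{cor-main} contains a version for arbitrary traces. We do not know whether an effective trace exists at either of these two values.

The proof makes the target of the universal trace into a commutative ring $R$, in which negative stabilization is multiplication by an element $\nu$. As in the treatment of finite type invariants by Fuchs and Tabachnikov \cite{FT}, it is enough to show that stabilization can be cancelled. We therefore study the prime ideals of $R$ containing $\nu$, using partial closures of braids with at most four open strands. Several ingredients are adapted from earlier work. Orevkov \cite{Or} represents negative stabilizations by marked points and, in a special case, uses the cubic relation to move them between strands. We use Jucys--Murphy elements as in the study of path algebras, see for instance \cite{MaWe}. The determinant argument in Proposition \ref{prop-Hecke} is a variant of Vafa's \cite{Va}.

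The first section recalls what we need about $H_3$ and $H_4$. The second constructs the algebras of partial closures and two operators acting on them. The third describes the primes containing $\nu$ and proves both theorems.

\section{The cubic Hecke algebras}

From now on the roots are admissible. Generic roots are admissible.

\subsection{Bimodule generators}

Rescaling the generators, we assume that $abc=1$. The cubic relation then reads
\begin{equation}\label{cubic}
\s_i^2=u\s_i-v+\s_i^{-1},\qquad \s_i^{-2}=\s_i-u+v\s_i^{-1}.
\end{equation}

\begin{nota}
On two strands we write $\s=\s_1$. Its spectral projectors are
\[P_a=\frac{a\,\big(\s-(b+c)+bc\,\s^{-1}\big)}{(a-b)(a-c)}\]
and similarly $P_b$ and $P_c$. We put $J_1=1$ and $J_{n+1}=\s_nJ_n\s_n$. The element $J_{n+1}$ commutes with $B_n$, and the full twist $z_n=J_1\cdots J_n$ is central in $B_n$. We denote by $\Gamma_n$ the quotient of $B_n$ by $\s_1^3=1$, and by $j$ a primitive cube root of unity.
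\end{nota}

We use the following results of Marin \cite[Theorems 1.2, 3.2 and 4.1]{Ma1}, which hold over $\Z[u,v]$. The algebras $H_2,H_3,H_4$ are free of ranks $3,24,648$. For $n\leq3$, the $H_n$-bimodule $H_{n+1}$ is generated by
\begin{equation}\label{gens}
1,\qquad \s_n^{\pm1},\qquad \s_nH_n\s_n,\qquad \s_n^{-1}H_n\s_n^{-1}.
\end{equation}
Finally, $H_3=\cN+\s_2\s_1^{-1}\s_2H_2$, where $\cN=H_2+H_2\s_2H_2+H_2\s_2^{-1}H_2$.

Applying \eqref{cubic} to $J_3^{\pm1}$ and to the equality $\s_2\s_1^{-1}\s_2^{-2}=\s_1^{-1}\s_2^{-1}\s_1\s_2^{-1}$ gives
\begin{equation}\label{modN}
J_3\equiv\s_2\s_1^{-1}\s_2\equiv\s_1^{-1}J_3^{-1}\pmod{\cN}.
\end{equation}

\subsection{Representations on three and four strands}

The following descriptions are recalled in \cite[Section 2.1]{Ma2}, see also \cite{BM,MW2}. The algebra $H_3$ is semisimple. Up to permutation of the roots, its simple modules are $L_a$, $U_{ab}$ and $V$, on which $\s_1$ has spectrum $\{a\}$, $\{a,b\}$ and $\{a,b,c\}$. The seven values of $z_3$ are $a^6$, $-a^3b^3$, $(abc)^2$ and their permutations. They are distinct by admissibility.

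For $Y\in\{L_a,U_{ab},U_{ac},V\}$, let $f_Y$ be the product of $P_a$ with the central idempotent of $Y$. These four idempotents form a basis of $P_aH_3P_a$. By \eqref{modN}, another basis is
\[P_a,\qquad s=P_a\s_2P_a,\qquad \bar s=P_a\s_2^{-1}P_a,\qquad J_3^{-1}P_a .\]
The matrix models give the following coefficients on the $f_Y$:
\begin{equation}\label{table3}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|ccc}
 & L_a & U_{ab} & V\\ \hline
J_3P_a & a^4 & -ab^3 & b^2c^2\\
s & a & \frac{b^2}{b-a} & \frac{bc(b+c)}{(a-b)(a-c)}\\
\bar s & \frac1a & \frac{a}{b(a-b)} & \frac{a^2(b+c)}{bc(a-b)(a-c)}
\end{array}
\end{equation}

When the roots are indeterminates, $H_4$ is semisimple. Up to permutation of the roots, its simple modules are as follows.
\[
\begin{array}{c|c|c}
\text{dimension}&\text{restriction to }H_3&\text{value of }z_4\\ \hline
1&L_a&a^{12}\\
2&U_{ab}&a^6b^6\\
3&V&(abc)^4\\
3&L_a\oplus U_{ab}&a^8b^4\\
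6&L_a\oplus U_{ab}\oplus V&a^6b^4c^2\\
8&L_a\oplus U_{ab}\oplus U_{ac}\oplus V&a^6b^3c^3\\
9\ \text{(two modules)}&U_{ab}\oplus U_{bc}\oplus U_{ac}\oplus V&j^{\pm1}(abc)^4
\end{array}
\]
The equality $\det z_4=(\det\s_1)^{12}$ gives the last column up to roots of unity. In the first six rows these are signs, because the modules are determined by their restrictions. Specialization to $\Gamma_4$ then fixes them, since there $z_4$ has order $3$ and is nontrivial on the modules of dimension $9$.

\begin{lem}\label{lem-JM}
Let $(n,f)$ be $(2,P_a)$ or $(3,f_Y)$. Then $fH_{n+1}f=K[J_{n+1}]f$.
\end{lem}

\begin{proof}
For $n=2$, the four values of $J_3P_a$ are distinct. For $n=3$, work first over the local ring of the parameter space at $(a,b,c)$. The idempotent $f$ lifts, as a polynomial in $\s_1$ and $J_3$. The module $fH_4f$ is free, and its rank $k$ is the number of modules in the table whose restriction contains $Y$. The eigenvalues of multiplication by $z_4$ are the $k$ corresponding entries of the last column. Comparing them two by two, one sees that admissibility keeps them distinct at $(a,b,c)$. So $z_4f$, which is a multiple of $J_4f$, generates the specialized algebra.
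\end{proof}

\section{Partial closures of braids}

Fix a cubic tower $(A_n)_{n\geq1}$. A transverse Markov trace is a family of linear maps $\tau_n$ from $A_n$ to a $K$-vector space, such that
\[\tau_n(gh)=\tau_n(hg),\qquad \tau_{n+1}(g\s_nh)=\tau_n(gh)\qquad(g,h\in A_n).\]
A nonzero constant in the second relation, as in \cite{PTW}, is removed by rescaling the $\tau_n$. Let $M$ be the quotient of $\bigoplus_{n\geq1}A_n$ by these two relations. Transverse Markov traces are the linear maps defined on $M$.

\subsection{Definition}

For $n\geq1$, let $\cT_n$ be the vector space spanned by symbols $[\beta]_n$, where $\beta\in B_N$ and $N\geq n$. We think of the last $N-n$ strands as closed. The relations are
\[[\gamma\beta\gamma^{-1}]_n=[\beta]_n,\qquad [\beta\s_N\beta']_n=[\beta\beta']_n,\]
for $\beta,\beta'\in B_N$ and $\gamma\in\langle\s_{n+1},\dots,\s_{N-1}\rangle$. The group $B_n$ acts on $\cT_n$ on both sides. Let $\tr:\cT_n\to M$ send $[\beta]_n$ to the class of $\beta$. Define $E:\cT_{n+1}\to\cT_n$ and $\iota:\cT_n\to\cT_{n+1}$ by
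\[E[\beta]_{n+1}=[\beta]_n,\qquad \iota[\beta]_n=[g\beta g^{-1}]_{n+1},\quad\text{where } g=\s_{n+1}\cdots\s_N .\]
The map $\iota$ is well defined because $g\s_ig^{-1}=\s_{i+1}$ for $n<i<N$, and $\s_{N+1}\s_N\s_{N+1}^{-1}=\s_N^{-1}\s_{N+1}\s_N$. Both maps commute with the actions of $B_n$. We usually omit $\iota$.

\begin{lem}\label{lem-rules}
Let $T\in\cT_n$ and $U\in\cT_{n+2}$.
\begin{enumerate}
\item In $\cT_{n+2}$, the element $T$ commutes with $\s_{n+1}$.
\item $E^2(\s_{n+1}U\s_{n+1}^{-1})=E^2(U)$.
\item $E(T\s_n)=E(\s_nT)=T$.
\item $E(\s_nT\s_n^{-1})=E(\s_n^{-1}T\s_n)$, and this equals $\iota E(T)$ if $n\geq2$.
\item In $\cT_{n+1}$, the element $T$ commutes with $J_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=[\beta]_n$ with $\beta\in B_N$. For (1), $\iota^2$ conjugates $\beta$ by a braid which carries $\s_{N+1}$ to $\s_{n+1}$. Item (2) is a defining relation. For (3), conjugate by $g$ and use $g^{-1}\s_ng=h\s_Nh^{-1}$, where $h=\s_n\cdots\s_{N-1}$.

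In (4), the equality $E(\s_nT\s_n^{-1})=\iota E(T)$ is the definition of $\iota$. The other equality is the transverse invariance of the exchange move \cite{BW}. To check it, put $y=\s_n$ and $z=\s_{n+1}$. Then (1)--(3) give
\begin{align*}
E(yTy^{-1})&=E^2(yTy^{-2}zy)=E^2(yTzyz^{-2})\\
&=E^2(z^{-2}yzTy)=E^2(yzy^{-2}Ty)=E(y^{-1}Ty).
\end{align*}

We prove (5) by induction on the number of closed strands. It is clear for braids. If $T=E(T')$, then by (4)
\[J_{n+1}T=E(z^{-1}J_{n+2}T'z^{-1})=E(z^{-1}T'J_{n+2}z^{-1})=E(z^{-1}T'z)J_{n+1}=TJ_{n+1}.\qedhere\]
\end{proof}

Let $T=E^{l}(\alpha)$ and $U=E^{m}(\beta)$ be elements of $\cT_n$, where $\alpha$ and $\beta$ are braids. Define
\[TU=E^m\big(\iota^m(T)\beta\big)=E^l\big(\alpha\,\iota^l(U)\big).\]
To see that the two expressions agree, note that by (4) we have $\iota^m(T)=E^l(G\alpha G^{-1})$. Here $G$ crosses a block of $l$ strands with a block of $m$ strands, with either sign. Conjugation by $G$ changes $G\alpha G^{-1}\beta$ into $\alpha G^{-1}\beta G$, as required.

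The first expression does not depend on the choice of $\alpha$, and the second does not depend on the choice of $\beta$. So the product is well defined. The two expressions also give
\[E(TU)=T\,E(U),\qquad E(UT)=E(U)\,T\qquad(T\in\cT_n,\ U\in\cT_{n+1}).\]
Induction on the number of closed strands of the last factor, with (1) and (4), shows that $\iota$ is multiplicative. Associativity then follows from the first expression. Finally $\tr(TU)=\tr(UT)$, by conjugation of braids.

\subsection{The ring of scalars}

Let $\cA_n$ be the quotient of $\cT_n$ by the ideal of all $T$ such that $\tr(T\cT_n)=0$. The maps $E$, $\iota$ and $\tr$ descend to the $\cA_n$, and $KB_n\to\cA_n$ factors through $A_n$. Put $R=\cA_1$, and define
\[\delta=E(1)\in R,\qquad \nu=E(\s_1^{-1})\in R .\]
We also use the shift $\sh:\cA_n\to\cA_{n+1}$, which is conjugation by $\s_1\cdots\s_n$. It sends $\s_i$ to $\s_{i+1}$. By Lemma \ref{lem-rules}, it commutes with $\iota$ and $E$.

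\begin{prop}\label{prop-ring}\leavevmode
\begin{enumerate}
\item The full twist $z_n$ is central in $\cA_n$. In particular $\s$ is central in $\cA_2$, and the central idempotents of $H_3$ are central in $\cA_3$.
\item The ring $R$ is commutative and central in each $\cA_n$. On $\cA_{n+1}$ we have $E(1)=\delta$ and $E(\s_n^{-1})=\nu$.
\item The map $\tr:R\to M$ is bijective. Adding a strand to a braid multiplies its class by $\delta$, and negative stabilization multiplies it by $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $T=E^m(\beta)$ and $U\in\cA_n$. By Lemma \ref{lem-rules}(5), conjugation of $U$ by $z_n$ equals conjugation by $z_{n+m}$, and $z_{n+m}$ commutes with $\beta$. Hence
\[\tr(z_nTz_n^{-1}U)=\tr(\beta z_{n+m}^{-1}Uz_{n+m})=\tr(TU).\]
The other elements in the statement are polynomials in $z_2$ or $z_3$.

(2) An element $\lambda\in R$ commutes with $\s_1^2$, so $\lambda-\s_1\lambda\s_1^{-1}$ anticommutes with $\s_1$. No two roots have sum zero, so this difference vanishes. Thus $\lambda$ commutes with all braids, and hence with all $E^m(\beta)$. In particular $\sh$ fixes $R$, which gives the two formulas.

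(3) The map is onto. For $\lambda\in R$, item (2) shows that $\beta\mapsto\tr(\lambda\beta)$ is a transverse Markov trace on $(A_n)_{n\geq1}$. So $\tr(\mu)=0$ implies $\tr(\lambda\mu)=0$ for all $\lambda$, that is, $\mu=0$. The last assertion follows from (2).
\end{proof}

The next lemma takes the place of an inductive basis.

\begin{lem}\label{lem-rigid}
Let $(n,f)$ be as in Lemma \ref{lem-JM}, and let $T,U\in f\cA_nf$. Then $T$ commutes with $fH_{n+1}f$, and
\begin{equation}\label{rigid}
T\,E(f)=f\,E(T),\qquad E(UT)\,E(f)=E(U)\,E(T).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Lemmas \ref{lem-JM} and \ref{lem-rules}(5). It gives $T\s_nf=f\s_nT$. Multiply on the right by $\s_n^{-1}$ and apply $E$. By Lemma \ref{lem-rules}(4), the result is the first formula. Multiplying that formula on the left by $U$ and applying $E$ gives the second.
\end{proof}

\subsection{Twisting operators}

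For $n\geq2$ and $T\in\cA_n$, put
\[O_{k,l}(T)=E(\s_n^kT\s_n^l),\qquad \om=O_{2,-1},\qquad \ob=O_{-2,1}.\]
These are endomorphisms of the $\cA_{n-1}$-bimodule $\cA_n$, and they commute with $\sh$. By \eqref{cubic},
\begin{equation}\label{omega}
\om(T)=O_{-1,-1}(T)+uE(T)-v\nu T,\qquad \ob(T)=O_{1,1}(T)-uT+vE(T).
\end{equation}
Together with Lemma \ref{lem-rules}(2), this shows that $\om$ and $\ob$ are self-adjoint for the pairing $(U,T)\mapsto E(UT)$.

For $X\in\cA_2$ and $T\in\cA_n$, put $X*T=E\big(\sh^{n-1}(X)\,\s_n^{-1}T\s_n\big)$. Thus $\s*T=T$ and $1*T=E(T)$.

\begin{lem}\label{lem-conv}
We have $O_{k,l}(X*T)=O_{k,l}(X)*T$. In particular $\chi(T)=\chi(\s)*T$ for every polynomial $\chi$ in $\om$ and $\ob$ with coefficients in $R$.
\end{lem}

\begin{proof}
Put $y=\s_n$ and $z=\s_{n+1}$, and omit the shifts. The elements $X$ and $O_{k,l}(X)$ commute with $y$. Using $yzy^l=z^lyz$ and $zy^kz^{-1}=y^{-1}z^ky$, we obtain
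\begin{align*}
O_{k,l}(X*T)&=E^2(y^kz^{-1}Xy^{-1}Tyzy^l)=E^2(zy^kz^{-1}Xy^{-1}z^lTy)\\
&=E^2(y^{-1}z^kXz^lTy)=O_{k,l}(X)*T.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem-lantern}
We have $\om\ob=\ob\om=\nu$. Moreover,
\begin{align}
\ob(\s T)&=\s^{-1}\om(T) &&(T\in\cA_2),\label{lant2}\\
\ob\big(\s_2\,\ob(T)\big)&=\s_1\s_2\;\om(\s_2^{-1}\s_1^{-1}\s_2T)\,J_3^{-1} &&(T\in\cA_3).\label{lant3}
\end{align}
\end{lem}

\begin{proof}
The braid relation gives $\ob(\s)=\s^{-1}$ and $\om(\s^{-1})=\nu\s$. Hence $\om\ob=\nu$ by Lemma \ref{lem-conv}. Taking adjoints gives $\ob\om=\nu$.

We have $\s_2^{-2}=\s_1\s_2^2\s_1^{-1}J_3^{-1}$ and $J_3^{-1}\s_2=\s_2^{-1}\s_1^{-2}$. Since $J_3$ commutes with $\cA_2$, we get $\ob(\s T)=\s\,\om(T)\s^{-2}$. This is \eqref{lant2}.

For \eqref{lant3}, put $(x,y,z)=(\s_2,\s_3,\s_4)$. Then
\begin{align*}
\ob(x\,\ob(T))&=E^2(y^{-2}xz^{-1}y^{-2}Tyzy)=E^2(zy^{-2}z^{-1}xy^{-2}zTy)\\
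&=E^2(y^{-1}z^{-2}yxy^{-2}zTy)=E^2(y^{-1}x^{-2}z^{-2}yzxTy)\\
&=E^2(y^{-1}x^{-2}yzy^{-2}xTy)=E(y^{-1}x^{-2}y^{-1}xTy).
\end{align*}
Now substitute $y^{-1}x^{-2}y^{-1}=\s_1xy^2x^{-1}\s_1^{-1}J_4^{-1}$, move $J_4^{-1}$ past $xT$, and use $J_4^{-1}y=y^{-1}J_3^{-1}$.
\end{proof}

Let $\rho$ be the operator \eqref{lant2} on $\cA_2$, and put $t=\rho(\s)$. Then
\begin{equation}\label{rho}
\rho^2=\nu,\qquad \rho(1)=\s^{-1},\qquad \rho(\s^{-1})=\nu,\qquad E(\s t)=1 .
\end{equation}
The last equality holds because $\s t=\om(\s)$, the operator $\om$ is self-adjoint, and $\om(1)=1$. By \eqref{omega} we have $t=E(J_3)-u\s^2+vE(\s^2)$, so $t$ is central in $\cA_2$. The module
\[\cV=R+R\s+R\s^{-1}+Rt\]
is therefore central in $\cA_2$. It is stable under $\rho$, and it contains $E(H_3)$.

\section{Transverse Markov traces}

\subsection{Specialization on two strands}

Let $\fp$ be a prime ideal of $R$ containing $\nu$. Put
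\begin{equation}\label{eta}
\eta_a=E(P_a)=\frac{a\,\big(1-(b+c)\delta+bc\,\nu\big)}{(a-b)(a-c)},
\end{equation}
and define $\eta_b,\eta_c$ in the same way. At most one of these three elements lies in $\fp$. We call $\fp$ a \emph{Hecke prime} if one does, and \emph{exceptional} otherwise.

Order the roots so that $\eta_b,\eta_c\notin\fp$. Until Section \ref{sec-final}, all modules are localized at $\fp$ unless we say otherwise. Put $P=P_a$ and $D=P\cA_2$. By \eqref{rigid},
\[\cA_2=D\oplus RP_b\oplus RP_c,\]
and the last two summands are free. So $\cV$ is spanned by $P$, $Pt$, $P_b$ and $P_c$, and it is stable under $\s$. We treat the following two situations together.
\begin{itemize}
\item[(I)] The prime $\fp$ is exceptional. Then $D=RP\cong R$ by \eqref{rigid}. We let $\overline D=F$ be its residue field.
\item[(II)] The element $\eta_a$ is not invertible in $D$. We let $\overline D$ be the quotient of $D$ by a maximal two-sided ideal containing $\eta_aP$. Its centre $F$ is a field.
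\end{itemize}
In both situations we have a morphism $R\to F$. Hence $\cV$ maps to the three-dimensional algebra $F[\s]=FP_a\oplus FP_b\oplus FP_c$. The image of $\nu$ in $F$ is zero in (I). In (II) it is zero or transcendental over $K$, because $\nu-\lambda\notin\fp$ for $\lambda\in K^\times$.

\begin{lem}\label{lem-two}
The maps $\rho$ and $E$ on $\cV$ induce $F$-linear maps on $F[\s]$. In situation \textup{(II)}, we have $\rho(P)=rP$ in $F[\s]$, with $r^2=\nu$. If $\nu=0$ in $F$, then $\delta\neq0$ in $F$, and with $\kappa=\delta^{-1}-u$ we have on $F[\s]$
\begin{equation}\label{two}
\om=\delta^{-1}E,\quad O_{-1,-1}=\kappa E,\quad \ob(1)=0,\quad \ob(\s)=\s^{-1},\quad\ob(\s^{-1})=\kappa\s^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The first assertion is clear in (I). In (II), let $T\in D$. By \eqref{rigid} we have $E(T)P=\eta_aT$, so $E(D)$ maps to zero in $F$. Next, $E(P_b\rho(T))=b^{-1}E(\om(P_b)T)$ lies in $E(D)$. So the $P_b$-component of $\rho(T)$ maps to zero, and so does its $P_c$-component. Finally $T$ commutes with $P\s_2^2P$, which gives $P\rho(T)=T\,P\rho(P)$. This proves the first two assertions.

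Assume $\nu=0$ in $F$, and write $t=t_1\s+t_0+t_{-1}\s^{-1}$ in $F[\s]$. By \eqref{rho} we have $0=\rho(t)=t_1t+t_0\s^{-1}$, so $t_1=t_0=0$. Then $E(\s t)=1$ gives $t=\delta^{-1}\s^{-1}$. The formulas follow from $\om=\s\rho$ and $\ob=\rho\s^{-1}$, together with \eqref{cubic} and \eqref{omega}.
\end{proof}

\subsection{Specialization on three strands}

The pairing $E(UT)$ between $P\cA_3$ and $\cA_3P$ takes values in $D$. Extend scalars to $\overline D$, and divide both modules by the kernels of the pairing. Let $W'$ and $W$ be the $F$-spans of the images of $PH_3$ and $H_3P$. Let $N'\subset W'$ and $N\subset W$ be spanned by $P\cN$ and $\cN P$. By \eqref{modN},
\[W=N+FJ_3^{-1}P,\qquad W'=N'+FPJ_3^{-1}.\]
Denote by $p_Y\in F$ the image of the central element $E(f_Y)$ of $D$.

\begin{lem}\label{lem-W}
The $H_3$-module $W$ is the direct sum of the $Y\otimes F$ such that $p_Y\neq0$, and $W'$ is its dual. Both spaces are stable under $\om$ and $\ob$. On $N$ and $N'$, these operators are given by their values on $F[\s]$, shifted to the strands $2$ and $3$.
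\end{lem}

\begin{proof}
By Proposition \ref{prop-ring}(1), we have $\cA_3P=\bigoplus_YH_3f_Y\cA_3f_Y$. If $p_Y\neq0$, then \eqref{rigid} identifies $f_Y\cA_3f_Y\otimes_D\overline D$ with $f_Y\overline D$. If $p_Y=0$, then \eqref{rigid} shows that the image of $E(f_Y\cA_3f_Y)$ is an ideal of square zero in the simple ring $\overline D$. It is therefore zero, and the summand lies in the kernel of the pairing. This proves the first assertion, and shows that the whole quotient module is $W\otimes_F\overline D$.

The operators $\om$ and $\ob$ descend to the quotients, by self-adjointness. For $T\in D$, Lemma \ref{lem-rigid} gives $\sh(T)P=\sh(P)PT$. So for $X\in\cV$, the class of $\sh(X)P$ depends only on the image of $X$ in $F[\s]$. This gives the assertion about $N$. The images of $J_3^{-1}P$ under $\om$ and $\ob$ lie in $P\cA_3P$ and commute with $D$. Their coefficients on the $f_Y$ are thus central in $\overline D$, and they belong to $W$. The argument for $W'$ is the same.
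\end{proof}

The following values of the pairing will be used several times:
\begin{equation}\label{pairings}
E(J_3\bar s)=E(\bar sJ_3)=a^2P,\qquad E(P\s_2P_i\s_2^{-1}P)=\eta_iP\quad(i=a,b,c).
\end{equation}
They show that $P_i\s_2^{-1}P\neq0$ in $W$ for all three roots $i$. Consequently
\begin{equation}\label{indep}
\s_2^{-1}P,\quad \s_1^{-1}\s_2^{-1}P,\quad \s_1^{-2}\s_2^{-1}P\quad\text{are linearly independent in }W.
\end{equation}

\emph{For the rest of this subsection, assume that $\nu=0$ in $F$.} By \eqref{two}, the map $E$ takes the values $\delta$, $1$, $0$ and $\kappa^2\delta$ on $P$, $s$, $\bar s$ and $J_3^{-1}P$. Solving these four linear equations with \eqref{table3} and $\delta^{-1}=u+\kappa$ gives
\begin{equation}\label{weights}
\begin{aligned}
p_V&=\delta\,\frac{b^2c^2(a-b)(a-c)(1+ab\kappa)(1+ac\kappa)}{(a^2+bc)(b^2+ca)(c^2+ab)},\\
p_{U_{ab}}&=\delta\,\frac{ab^3(b-a)(1+ac\kappa)(1-c^2\kappa)}{(a^2-ab+b^2)(b-c)(c^2+ab)}.
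\end{aligned}
\end{equation}
Formula \eqref{eta} becomes
\begin{equation}\label{eta0}
\eta_a=\frac{a\,\delta\,(a+\kappa)}{(a-b)(a-c)} .
\end{equation}
In particular $\kappa=-a$ in situation (II).

In situation (I), let $\overline{\cA}_n$ be the quotient of $\cA_n\otimes_RF$ by the kernel of the form $E^{n-1}(UT)$. All our operations descend to these algebras, and $W=\overline{\cA}_3P$.

\begin{lem}\label{lem-omega}
We have $\om=\delta^{-1}E$ on $W$. In situation \textup{(I)}, we have $\om=\delta^{-1}E$, $O_{-1,-1}=\kappa E$ and $\ob^2=\kappa\ob$ on $\overline{\cA}_n$ for all $n\geq2$.
\end{lem}

\begin{proof}
In (I) we have $\cA_2\otimes_RF=F[\s]$, so everything follows from \eqref{two}, \eqref{omega} and Lemma \ref{lem-conv}.

In (II), the self-adjoint operator $\varepsilon=\om-\delta^{-1}E$ vanishes on $N'$, so $\varepsilon(W)$ is orthogonal to $N'$. In $F$ we have
\[E(\bar s)=0,\qquad E(s\bar s)=\eta_a=0,\qquad E(\bar s\bar s)=\kappa\eta_a=0 .\]
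Thus the nonzero vector $\bar s$ is orthogonal to $N'$. As $N'$ has codimension at most one, $\varepsilon(W)\subset F\bar s$. But $\ob\varepsilon=0$, because $\ob\om=0$ and $\ob(P)=0$, whereas $\ob(\bar s)=\kappa\bar s\neq0$. Hence $\varepsilon=0$.
\end{proof}

The main step is the computation of $\ob$ on the one generator of $W$ which need not lie in $N$.

\begin{prop}\label{prop-key}
In $W$ we have $\eta_a\,\ob(J_3P)=a^2\bar s$.
\end{prop}

\begin{proof}
Let $N_-$ be the span of the three vectors \eqref{indep}. By \eqref{two} we have $\ob(N)\subset N_-$. We claim that $\zeta=\ob(J_3^{-1}P)$ also lies in $N_-$.

Suppose that it does not. Then $J_3^{-1}P\notin N$ and $\ob^{-1}(N_-)=N$. Right multiplication by $J_3^{-1}$ on $\cA_3P$ equals left multiplication by $a^2z_3^{-1}$, so \eqref{lant3} holds on $W$. With Lemma \ref{lem-omega} it gives
\begin{equation}\label{line}
\ob(\s_2\zeta)\in F\,\s_1\s_2J_3^{-1}P=F\,\s_1^{-1}\s_2^{-1}P .
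\end{equation}
In particular $\s_2\zeta\in N$. Since $P\zeta=\zeta$, we can write
\[\zeta=\lambda_1J_3^{-1}P+\lambda_2s+\lambda_3\bar s+\lambda_4P .\]
The vectors
\[\s_2J_3^{-1}P=\s_1^{-2}\s_2^{-1}P,\qquad \s_2\bar s=a\,\s_1^{-1}\sh(P)P,\qquad \s_2P\]
lie in $N$. By \eqref{modN}, the vector $\s_2s$ is a nonzero multiple of $J_3^{-1}P$ modulo $N$. So $\lambda_2=0$. Now \eqref{two} gives
\[\ob(\s_2\zeta)\in\lambda_1\kappa\,\s_1^{-2}\s_2^{-1}P+\lambda_4\,\s_2^{-1}P+F\,\s_1^{-1}\s_2^{-1}P .\]
By \eqref{line} and \eqref{indep}, we get $\lambda_4=0$ and $\lambda_1\kappa=0$. If $\kappa=0$, we are in situation (I) and $\ob^2=0$, so that $0=\ob(\zeta)=\lambda_1\zeta$. In all cases $\lambda_1=0$. Thus $\zeta\in F\bar s\subset N_-$, a contradiction. The claim is proved.

It follows that $\ob(J_3P)\in PN_-=F\bar s$. Write $\ob(J_3P)=\lambda\bar s$ and pair with $s$. Self-adjointness and \eqref{pairings} give, in $F$,
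\[\lambda\eta_a=E\big(s\,\ob(J_3P)\big)=E(\bar sJ_3)=a^2.\qedhere\]
\end{proof}

\subsection{Hecke primes}

Let $H^{bc}_n$ be the quotient of $KB_n$ by $(\s_1-b)(\s_1-c)$. The transverse Markov traces on this tower are freely determined by their values on the trivial braids \cite{Jo}, \cite[Theorem 3.1]{PTW}. In other words, its ring of scalars is the polynomial ring $K[\delta]$, in which $bc\,\nu=(b+c)\delta-1$.

\begin{prop}\label{prop-Hecke}
If $\fp$ contains $\nu$ and $\eta_a$, then $(H_n^{bc})_{n\geq1}$ is a quotient of $(A_n)_{n\geq1}$. The induced map $R\to K[\delta]$ becomes an isomorphism after localization at $\fp$.
\end{prop}

\begin{proof}
We first show that situation (II) cannot occur.

$\bullet$ Case $(1)$: $\nu=0$ in $F$. Proposition \ref{prop-key} gives $\bar s=0$ in $W$, contrary to \eqref{pairings}.

$\bullet$ Case $(2)$: $\nu=r^2$ is transcendental over $K$. The equations $\eta_a=0$ and $\rho(P)=rP$ read
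\[\delta=\frac{1+bc\,r^2}{b+c},\qquad t=r\s+(b+c+bc\,r)(\s^{-1}-r).\]
So the $p_Y$ are polynomials in $r$. Their constant terms are obtained by putting $\nu=0$ and $t=\delta^{-1}\s^{-1}$, and are given by \eqref{weights} with $\kappa=-a$. For $Y=U_{ab}$, $U_{ac}$ and $V$, these are nonzero by admissibility. Hence $\dim W$ is $7$ or $8$.

The space $\cV\otimes_RF$ maps onto $F[\s]$. The kernel has dimension at most one, and on it $\s=a$ and $\rho=\pm r$. The operator $\ob=\rho\s^{-1}$ has eigenvalue $r/a$ on $FP$. On $F[\s]/FP$ its eigenvalues are $\nu$ and $-a$, since $\ob(1)=\nu$ and $\ob(\s)=\s^{-1}$. By Lemma \ref{lem-conv}, the characteristic polynomial of $\ob$ on $\cV\otimes_RF$ annihilates $\ob$ on $W$. Therefore $\det(\ob|_W)\in K^\times r^m$ for some integer $m$.

Now take determinants on $W$ in \eqref{lant3}. Braids have determinants in $K^\times$, and $\om\ob=r^2$. We obtain
\[\det(\ob|_W)^3\in K^\times r^{2\dim W}.\]
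So $3$ divides $\dim W$, a contradiction.

\smallskip
We have shown that $\eta_aT=P$ for some $T\in D$. By \eqref{rigid}, we have $P=E(T)P$ and $E(T)^2=\eta_aE(T^2)\in\fp$. So $1-E(T)$ is a unit, and $P=0$ in the localized algebra $\cA_2$.

Return to the ring $R$ before localization. Let $A'_n$ be the quotient of $A_n$ by $P_a$, and let $R'$ be the ring of scalars of this tower. By what we have just proved, $R\to R'$ becomes an isomorphism at $\fp$. Moreover $R'=K[\delta]/\mathfrak a$ for some ideal $\mathfrak a$, and $\mathfrak a\subset(\nu)$ because $\nu\in\fp$.

Modulo $\nu$, the universal trace of $H^{bc}_n$ is nonzero on $1$ and vanishes on all other negative permutation braids. It is thus a nonzero multiple of the standard symmetrizing trace for the generators $\s_i^{-1}$, which is nondegenerate \cite[Proposition 8.1.1]{GP}. This trace factors through $A'_n$. Hence $A_n'=H_n^{bc}$ and $\mathfrak a=0$.
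\end{proof}

\subsection{Exceptional primes}

\begin{prop}\label{prop-exc}
If $\fp$ is exceptional, then $\kappa(1+v\kappa)=0$ in $F$. Consequently $\fp$ contains
\[g=(u\delta-1)\big((uv-1)\delta-v\big).\]
Moreover $\dim A_3\geq21$.
\end{prop}

\begin{proof}
In situation (I), the preceding results hold for every ordering of the roots. By Lemma \ref{lem-W}, the algebra $\overline{\cA}_3$ is the quotient of $H_3\otimes F$ by the blocks with $p_Y=0$. By \eqref{eta0}, the elements $a+\kappa$, $b+\kappa$ and $c+\kappa$ are nonzero. Order the roots so that $c^2\kappa\neq1$. Since $abc=1$, formulas \eqref{weights} show that $V$ and $U_{ab}$ are modules over $\overline{\cA}_3$.

By Lemma \ref{lem-rules}(5), the element
\[C=E(J_4)=uJ_3-vE(J_3)+\ob(J_3)\]
is central in $\overline{\cA}_3$. Let $C_V$ and $C_U$ be its values on $V$ and $U_{ab}$. The element $E(J_3)P_a$ is a scalar multiple of $P_a$. Computing $CP_a$ with Proposition \ref{prop-key}, \eqref{table3} and \eqref{eta0}, we find
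\[\frac{C_V-C_U}{ab+c^2}=ub^2+\frac{a^3(u+\kappa)}{a+\kappa}.\]
Computing $CP_b$ gives the same formula with $a$ and $b$ exchanged. The difference of the two right-hand sides is
\[-\frac{(a-b)\,\kappa\,(1+v\kappa)}{(a+\kappa)(b+\kappa)} .\]
So $\kappa(1+v\kappa)=0$, which gives $g\in\fp$ because $\delta^{-1}=u+\kappa$.

It follows that $1-c^2\kappa$ equals $1$ or $(a+c)(b+c)/v$, for every ordering of the roots. This is nonzero. By \eqref{weights}, the modules $U_{ab}$, $U_{bc}$, $U_{ac}$ and $V$ all factor through $A_3$. Hence $\dim A_3\geq3\cdot4+9=21$.
\end{proof}

\begin{prop}\label{prop-four}
If the roots are generic and $R$ has an exceptional prime, then $A_4=H_4$.
\end{prop}

\begin{proof}
We show that the trace at this prime deforms a nondegenerate trace on the group algebra of $\Gamma_4$. Let $\cO\subset K$ be the local ring of $\Q(j)[a,b]$ at $(a,b)=(1,j)$, and let $\mathfrak m$ be its maximal ideal. Then $c\equiv j^2$ and $u,v\in\mathfrak m$. The cubic Hecke algebra $H_n(\cO)$ reduces modulo $\mathfrak m$ to the group algebra of $\Gamma_n$.

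By Proposition \ref{prop-exc} there are two cases. In each we rescale $E$ on $H_{n+1}$ as follows:
\begin{itemize}
\item if $\kappa=0$, then $\delta=1/u$, and we put $e=0$ and $E^*=\delta^{-1}E$;
\item if $\kappa=-1/v$, then $\delta\kappa=1/(1-uv)$, and we put $e=1$ and $E^*=(\delta\kappa^n)^{-1}E$.
\end{itemize}
In both cases $\eta_i^{-1}\in\cO$ by \eqref{eta0}. Proposition \ref{prop-key} gives
\[\ob(J_3)=\sum_{i\in\{a,b,c\}}i^2\eta_i^{-1}P_i\s_2^{-1}P_i\qquad\text{in }\overline{\cA}_3 .\]
With \eqref{two}, this shows that $v^e\,\ob$ preserves the images of $H_2(\cO)$ and $H_3(\cO)$.

We prove the following statement for $n=1,2,3$ in turn:
\begin{itemize}
\item[$(*)$] $E^*$ maps $H_{n+1}(\cO)$ to $H_n(\cO)$. Modulo $\mathfrak m$, it sends $\gamma J_{n+1}^{-e}$ to $\gamma$ for $\gamma\in\Gamma_n$, and it kills all other elements of $\Gamma_{n+1}$.
\end{itemize}
Once $(*)$ is known up to $n$, the trace $(E^*)^n$ reduces to the coefficient of $z_{n+1}^{-e}$ on the group algebra of $\Gamma_{n+1}$. It is then nondegenerate, so $H_{n+1}$ embeds in $\overline{\cA}_{n+1}$. This gives a meaning to $(*)$ at the next step. For $n=3$ it proves the proposition.

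$\bullet$ Case $e=0$. We have $E^*(1)=1$, $E^*(\s_n)=u$ and $E^*(\s_n^{-1})=0$. For $n\geq2$ and $T\in H_n(\cO)$, Lemma \ref{lem-omega} and \eqref{omega} give
\[E^*(\s_n^{-1}T\s_n^{-1})=0,\qquad E^*(\s_nT\s_n)=u^2T-vE^*(T)+u\,\ob(T)\equiv0 .\]
So $(*)$ follows from \eqref{gens}.

$\bullet$ Case $e=1$. For $n=1$ we have $E^*(1)=-v$, $E^*(\s)=1-uv$ and $E^*(\s^{-1})=0$. Since $\s=J_2^{-1}$ in $\Gamma_2$, this is $(*)$. For $n\geq2$, the values of $E^*$ on $1$ and $\s_n^{\pm1}$ lie in $\mathfrak m$, and
\[E^*(\s_n^{-1}T\s_n^{-1})=E^*(T).\]
By \eqref{modN}, this proves $(*)$ for $n=2$. For $n=3$ and $T\in H_3(\cO)$, formula \eqref{omega} gives $O_{1,1}(T)\in v^{-1}H_3(\cO)$. As $(\delta\kappa^3)^{-1}\in v^2\cO$, we get $E^*(\s_3T\s_3)\equiv0$. Again $(*)$ follows from \eqref{gens}.
\end{proof}

\subsection{Cancellation of negative stabilizations}\label{sec-final}

From here on, nothing is localized. Each of the three quadratic Hecke towers which is a quotient of $(A_n)_{n\geq1}$ gives a morphism $R\to K[\delta]$. Let $I$ be the intersection of their kernels, with $I=R$ if there is none.

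\begin{thm}\label{thm-main}
Let $(A_n)_{n\geq1}$ be a cubic tower with admissible roots.
\begin{enumerate}
\item Multiplication by $\nu$ is injective on $R[g^{-1}]$.
\item Assume that $\dim A_3\leq20$, or that the roots are generic and $\dim A_4<648$. Then multiplication by $\nu$ is injective on $R$ and bijective on $I$.
\end{enumerate}
\end{thm}

\begin{proof}
These properties can be checked after localization at each prime $\fp$, with $g\notin\fp$ for (1). They are clear if $\nu\notin\fp$. If $\fp$ is a Hecke prime, Proposition \ref{prop-Hecke} shows that $I_\fp=0$, and that $R_\fp$ is a domain in which $\nu\neq0$. By Proposition \ref{prop-exc}, exceptional primes contain $g$. Under the hypothesis of (2) there is no exceptional prime, by Propositions \ref{prop-exc} and \ref{prop-four}.
\end{proof}

The next corollary contains the two theorems of the introduction.

\begin{cor}\label{cor-main}
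Let $\beta$ and $\beta'$ be braids with isotopic closures and the same self-linking number. Let $[\beta]$ and $[\beta']$ be their classes in $R$.
\begin{enumerate}
\item The difference $[\beta]-[\beta']$ is killed by a power of $g$. In particular, a trace with inclusion parameter $d$ separates $\beta$ from $\beta'$ only if $ud=1$ or $(uv-1)d=v$.
\item Under the hypothesis of Theorem \ref{thm-main}\textup{(2)}, we have $[\beta]=[\beta']$. Moreover, every trace which vanishes on $\nu^kR$ is a sum of traces on quadratic Hecke towers.
\end{enumerate}
\end{cor}

\begin{proof}
By Markov's theorem, $\beta$ and $\beta'$ are related by conjugations, stabilizations and destabilizations. A negative stabilization multiplies the class by $\nu$ and lowers the self-linking number by $2$. Conjugations and positive stabilizations change neither. So the sequence contains as many negative stabilizations as negative destabilizations, and $[\beta]=[\beta']$ in $R[\nu^{-1}]$. The assertions about $[\beta]-[\beta']$ now follow from Theorem \ref{thm-main}. A trace $\tau$ with inclusion parameter $d$ satisfies $\tau(\delta\lambda)=d\,\tau(\lambda)$ for all $\lambda\in R$, which completes (1).

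In (2), a trace which vanishes on $\nu^kR$ vanishes on $I=\nu^kI$. Since $R/I$ embeds in the product of the rings $K[\delta]$, the trace extends linearly to this product.
\end{proof}

\begin{rems}\leavevmode
\begin{itemize}
\item The statement about traces vanishing on stabilizations needs a condition on the roots. Let $A_n$ be the diagonal image of $KB_n$ in the tensor square of a generic quadratic Hecke algebra. This is a cubic tower with $a^2=bc$. Multiply the Hecke trace with $\nu=0$ by an arbitrary Hecke trace. This gives infinitely many independent traces which vanish on all negative stabilizations, whereas the quadratic towers account for at most three.
\item At an exceptional prime, the trace on two strands vanishes on $\s^{-1}$ and on one of $\s^{-2}$ and $\s^{-3}$. The first possibility is the mirror image of the canonical symmetrizing trace of Brou\'e, Malle and Michel \cite{BMM} on $H_2$. We leave open whether the full tower $(H_n)_{n\geq1}$ has an exceptional prime. If it has none, the proof of Theorem \ref{thm-main} shows that it carries no effective trace.
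\end{itemize}
\end{rems}

\end{document}
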